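\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{|#1|}
\DeclareMathOperator{\sgn}{sgn}

\title[Well-posedness of conservative SPDEs]{A short proof of well-posedness for conservative stochastic PDEs on the whole space}
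\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the well-posedness theorem of Fehrman and Gess for conservative stochastic PDEs on $\R^d$ with data of finite relative entropy. It\^o's formula is applied to the difference of logarithmic truncations of two solutions. This yields one estimate, from which uniqueness, the pathwise $L^1$-contraction, and the convergence of approximate solutions all follow. Neither doubling of variables nor stochastic compactness is needed.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to give a simple proof of the theorem of Fehrman and Gess \cite[Theorem~1.1]{FG26} on the existence and uniqueness of solutions to
\begin{equation}\label{eq}
\partial_t\rho=\Delta\Phi(\rho)-\nabla\cdot\big(\nu(\rho)+\sigma(\rho)\circ\mathrm{d}\xi\big)\quad\text{in }\R^d\times(0,T).
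\end{equation}
The noise $\xi$ is white in time, correlated in space, and of constant variance. The initial datum has finite relative entropy $\cH(\rho_0)$ with respect to a constant $\gamma>0$. The example to keep in mind is $\Phi(\rho)=\rho^m$ and $\sigma(\rho)=\rho^{m/2}$ with $m\geq1$. For $m=1$ this is the Dean--Kawasaki equation, whose It\^o correction is a multiple of $\Delta\log\rho$. The equation is therefore imposed only where $\rho$ is bounded away from $0$ and $\infty$, in kinetic form and with a defect measure $q$.

The uniqueness proof in \cite{FG26} convolves the kinetic functions in space and velocity, cuts off small values, large values, and large distances, and removes the last cutoff separately for $d=1$, $d=2$, and $d\geq3$. Several terms are handled by reference to the theory on the torus \cite{FG24}. So is the construction of solutions, which there requires estimates of time regularity, tightness in a specially designed metric, and a passage from probabilistically weak to strong solutions.

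Here this is replaced by three observations.
\begin{enumerate}[(1)]
\item Truncate the solution by a function $S_n$ whose derivative falls from $1$ to $0$ on a logarithmic scale, so that $\abs{S_n''(r)}\leq 2/(nr)$. Every error caused by the truncation, at zero and at infinity alike, is then bounded by $1/n$ times a quantity that is finite by the definition of a solution.
\item The truncated solution has a square-integrable gradient, so It\^o's formula applies directly to $\abs{S_n(\rho^1)-S_n(\rho^2)}$. The defect measures enter only through a total variation. The truncated fluxes are Lipschitz functions of $S_n(\rho)$, so an exponential weight controls spatial infinity in every dimension.
\item The resulting estimate sees the coefficients only on the support of $S_n'$. Approximations obtained by cutting off $\sigma$ near $0$ and $\infty$ are therefore a Cauchy sequence. They exist because their equation is monotone in $H^{-1}$.
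\end{enumerate}

\begin{thm}[cf.\ Theorem~\ref{thm_unique}, Theorem~\ref{thm_exist}, Proposition~\ref{prop_moment}]\label{thm_main}
Let Assumptions~\ref{as_noise} and~\ref{as_coef} hold and let $\gamma\in(0,\infty)$. For every nonnegative $\F_0$-measurable $\rho_0$ with $\E[\cH(\rho_0)]<\infty$, equation \eqref{eq} has a stochastic kinetic solution in the sense of Definition~\ref{def_sol}, which is unique up to indistinguishability. Any two solutions satisfy, almost surely,
\begin{equation}\label{contraction}
\sup_{t\in[0,T]}\norm{\rho^1_t-\rho^2_t}_{L^1(\R^d)}\leq\norm{\rho^1_0-\rho^2_0}_{L^1(\R^d)}.
\end{equation}
Moreover, the fluxes satisfy
\begin{equation}\label{flux}
\E\int_0^T\!\!\int_{\{\abs{x}\leq\ell\}}\big(\sigma^2(\rho)+\abs{\nu(\rho)}\big)<\infty\quad\text{for every }\ell>0
\end{equation}
if $d\geq3$, if $d=2$ and $\cH(\rho_0)$ has a moment of some order greater than one, or if $d=1$ and $\cH(\rho_0)$ has a moment of sufficiently high order. Conditionally on $\F_0$, the bound \eqref{flux} always holds.
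\end{thm}

Our assumptions are implied by those of \cite{FG26}, and \eqref{contraction} does not require $\rho^i_0-\gamma$ to be integrable. Two requirements in \cite[Definition~2.4]{FG26} concern integrability in $\omega$, and we impose both pathwise. (Numbering refers to the arXiv version of October 2024.) This enlarges the class in which uniqueness is proved. For existence, some change of this kind is unavoidable.

The first requirement is that the entropy be bounded on $\Omega\times[0,T]$. Taken literally, it forces $\cH(\rho_0)\in L^\infty(\Omega)$, so we read it as the almost sure bound that appears in the same definition. The second is \eqref{flux}. We obtain it in every dimension when $\cH(\rho_0)$ is bounded, and so for all deterministic data. If $\cH(\rho_0)$ has only a first moment, \eqref{flux} is true for $d\geq3$ and can be false for $d=1$, as Proposition~\ref{prop_counter} shows. We do not decide whether a first moment suffices for \eqref{flux} when $d=2$. The large deviations principle of \cite{FG26} is not treated here.

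\subsection{Comments on the literature}
The theorem, the notion of solution, and the entropy estimate with its cancellation of the It\^o correction are due to Fehrman and Gess \cite{FG24,FG26}. Their kinetic method has since been extended by Fehrman \cite{Feh25}, who also shortens the compactness argument on bounded domains, by Liu and Zhang \cite{LZ26}, and by Ji \cite{Ji26}, who likewise localizes the moment conditions in the definition. We know of no earlier proof that avoids the kinetic doubling argument.

The individual devices used below have precedents. Comparing truncations of two solutions is the standard approach to renormalized solutions of parabolic equations; see Blanchard and Murat \cite{BM97}, Blanchard and Porretta \cite{BP05}, and, with noise, Sapountzoglou and Zimmermann \cite{SZ19}. Functions with $\abs{S''(r)}\leq2/(nr)$ go back to Yamada and Watanabe \cite{YW71}, who apply them to the difference of two solutions; we apply them to each solution. Hofmanov\'a and Zhang \cite{HZ17} prove uniqueness for nondegenerate quasilinear equations by applying It\^o's formula to an approximate absolute value. The completion of squares in \eqref{square} is that of Chen and Perthame \cite{CP03} and of \cite{FG24}.

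Solutions of degenerate stochastic equations were constructed as limits of $L^1$-Cauchy sequences by Debussche, Hofmanov\'a, and Vovelle \cite{DHV16}, by Dareiotis, Gerencs\'er, and Gess \cite{DGG19}, and, for conservative noise with regular coefficients, by Dareiotis and Gess \cite{DG20}. Variational methods are applied to gradient and conservative noise by Turra \cite{Tur18} and by Gess, Wu, and Zhang \cite{GWZ24}. The only result on stochastic PDEs that we quote is the classical theorem of Krylov and Rozovskii \cite{KR81} on monotone equations, stated as Theorem~\ref{thm_KR}.

\subsection{Overview}
Section~\ref{sec_setting} lists the assumptions. Section~\ref{sec_def} defines solutions and records a form of It\^o's formula. The comparison estimate is Proposition~\ref{prop_compare} in Section~\ref{sec_unique}, and solutions are constructed from it in Section~\ref{sec_exist}. Section~\ref{sec_moment} concerns \eqref{flux} and is not needed for the rest.

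\section{Stochastic kinetic solutions of \eqref{eq}}

\subsection{The setting and the noise}\label{sec_setting}
Integrals without a domain are over $\R^d$, and $\norm{\cdot}_p$ is the norm of $L^p(\R^d)$. The constant $c$ may change from line to line. It depends only on $d$, $T$, $\gamma$, the noise, the coefficients, and the exponent $\theta$ fixed below. Further dependence is shown by a subscript.

\begin{assumption}\label{as_noise}
The space $(\Omega,\F,(\F_t),\P)$ satisfies the usual conditions and carries independent $d$-dimensional $\F_t$-Brownian motions $B^k$. The noise is $\xi=\sum_kf_kB^k$, for Lipschitz functions $f_k\colon\R^d\to\R$ such that
\[F:=\sum_kf_k^2\ \text{ is a finite constant}\qquad\text{and}\qquad J:=\sum_k\abs{\nabla f_k}^2\in(L^1\cap L^\infty)(\R^d).\]
\end{assumption}

In particular $\sum_kf_k\nabla f_k=0$. This is the class of \cite[Remark~2.2]{FG26}, and it contains the noise of \cite[Assumption~2.1]{FG26}. The conditions below are all among those of \cite[Assumptions~2.5 and~2.9]{FG26}.

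\begin{assumption}\label{as_coef}
The functions $\Phi$, $\sigma$, and $\nu$ are continuous on $[0,\infty)$. On $(0,\infty)$ we have $\Phi,\sigma\in C^{1,1}_\loc$, $\nu\in C^1$, and $\Phi'>0$. Furthermore $\Phi(0)=0$, the function $\log\Phi$ is integrable near $0$, and for some $\beta\in[0,1)$ and all $r>0$,
\begin{equation}\label{coef}
\Phi(r)\leq cr\Phi'(r),\qquad\sigma^2(r)+\abs{\nu(r)}\leq c\Phi(r),\qquad\Phi'(r)\leq c\big(1+\Phi^\beta(r)\big).
\end{equation}
\end{assumption}

Define $\Psi$ by $\Psi(\gamma)=0$ and $\Psi'=\log(\Phi/\Phi(\gamma))$. The relative entropy of $\rho\geq0$ and its dissipation are
\[\cH(\rho)=\int\Psi(\rho)\qquad\text{and}\qquad\cD(\rho)=\int\abs{\nabla\Phi^{1/2}(\rho)}^2.\]
Since $\Psi''=\Phi'/\Phi>0$, we have
\begin{equation}\label{psi}
\min\{\abs{r-\gamma},\abs{r-\gamma}^2\}\leq c\Psi(r).
\end{equation}
Fix $\theta\in[0,\frac1d]$ with $\theta>\frac1d-\frac12$. The choice $\theta=\frac1d$ suffices everywhere except in Section~\ref{sec_moment}.

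\begin{lem}\label{lem_sobolev}
Let $\cH(\rho)+\cD(\rho)<\infty$, let $m=\abs{\{\rho>2\gamma\}}$, and let $0\leq g\in(L^1\cap L^\infty)(\R^d)$. Then $m\leq c\cH(\rho)$ and
\[\norm{\Phi^{1/2}(\rho)-\Phi^{1/2}(\gamma)}_2^2\leq c\big(\cH(\rho)+m^{2/d}\cD(\rho)\big),\qquad\int g\Phi(\rho)\leq c_g\big(1+m^{2\theta}\cD(\rho)\big).\]
\end{lem}

\begin{proof}
The bound on $m$ follows from \eqref{psi}. The function $u=(\Phi^{1/2}(\rho)-\Phi^{1/2}(2\gamma))_+$ vanishes outside a set of measure $m$. The Gagliardo--Nirenberg and H\"older inequalities, applied to the truncations of $u$, give
\[\norm{u}_2\leq cm^{1/d}\norm{\nabla u}_2\quad\text{and}\quad\norm{u}_p\leq cm^\theta\norm{\nabla u}_2,\quad\text{where }\tfrac1p=\theta+\tfrac12-\tfrac1d.\]
It remains to use $\abs{\Phi^{1/2}(\rho)-\Phi^{1/2}(\gamma)}^2\leq c\Psi(\rho)+2u^2$, which follows from \eqref{psi}, and $\Phi(\rho)\leq c+2u^2$.
\end{proof}

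\subsection{Stochastic kinetic solutions and It\^o's formula}\label{sec_def}
With $a=\Phi'+\frac F2(\sigma')^2$, the It\^o form of \eqref{eq} is
\begin{equation}\label{ito_form}
\mathrm{d}\rho=\nabla\cdot\big(a(\rho)\nabla\rho-\nu(\rho)\big)\dd t-\sum_k\nabla\big(f_k\sigma(\rho)\big)\cdot\mathrm{d}B^k.
\end{equation}
We write $r$ for the velocity variable and $\chi_t(x,r)=\mathbf 1_{\{0<r<\rho_t(x)\}}$. A \emph{kinetic measure} is a random nonnegative Radon measure $q$ on $\R^d\times\R\times[0,T]$ such that $t\mapsto\int_0^t\!\iint\psi\dd q$ is predictable for each $\psi\in C_c^\infty(\R^d\times\R)$. On $\{\rho>0\}$ we define $\nabla\rho$ from $\nabla\Phi^{1/2}(\rho)$ by the chain rule.

\begin{definition}\label{def_sol}
A \emph{stochastic kinetic solution} with datum $\rho_0$ is a nonnegative predictable process $\rho$ that starts from $\rho_0$ and has continuous paths in $L^1_\loc(\R^d)$, together with a kinetic measure $q$, such that (i)--(iv) hold almost surely and (v) holds.
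\begin{enumerate}[(i)]
\item The fluxes satisfy $\sigma(\rho)\in L^2_\loc(\R^d\times[0,T])$ and $\nu(\rho)\in L^1_\loc(\R^d\times[0,T])^d$.
\item The following quantity is finite:
\[Z:=\sup_{t\in[0,T]}\cH(\rho_t)+\int_0^T\cD(\rho_t)\dd t+\int_{\{r>0\}}r^{-1}\dd q.\]
\item As measures, $\delta_{\rho}(r)\Phi'(r)\abs{\nabla\rho}^2\leq q$.
\item We have $\liminf_{\ell\to\infty}q(\R^d\times[\ell,\ell+1]\times[0,T])=0$.
\item For each $\psi\in C_c^\infty(\R^d\times(0,\infty))$, almost surely for all $t\in[0,T]$,
\begin{equation}\label{kinetic}
\begin{aligned}
\iint(\chi_t-\chi_0)\psi={}&-\int_0^t\!\!\iint\partial_r\psi\dd q+\frac12\int_0^t\!\!\int J\sigma^2(\rho)(\partial_r\psi)(x,\rho)\\
&-\int_0^t\!\!\int a(\rho)\nabla\rho\cdot(\nabla_x\psi)(x,\rho)-\int_0^t\!\!\int\psi(x,\rho)\nabla\cdot\nu(\rho)\\
&-\sum_k\int_0^t\!\!\int\psi(x,\rho)\nabla\big(f_k\sigma(\rho)\big)\cdot\mathrm{d}B^k.
\end{aligned}
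\end{equation}
\end{enumerate}
\end{definition}

Properties (i) and (iv) are consequences of (ii). The former follows from \eqref{coef} and Lemma~\ref{lem_sobolev}, and the latter from the divergence of $\sum_\ell\ell^{-1}$.

The next lemma is the usual It\^o formula (compare \cite{Kry13} and \cite[Proposition~A.1]{DHV16}) with a measure added to the equation.

\begin{lem}\label{lem_ito}
Let $z$, $V$, and $h=(h_k)$ be predictable. Suppose that almost surely
\[z\in C([0,T];L^1_\loc)\cap L^\infty(0,T;L^2)\cap L^2(0,T;H^1)\quad\text{and}\quad\abs{V},\abs{h}\in L^2(\R^d\times[0,T]),\]
where $\abs{h}^2=\sum_k\abs{h_k}^2$. Let $\mu$ be a random signed measure on $\R^d\times[0,T]$ of finite total variation $\norm{\mu}$, and suppose that, when tested with functions in $C_c^\infty(\R^d)$,
\begin{equation}\label{abstract}
\mathrm{d}z=\nabla\cdot V\dd t+\sum_kh_k\cdot\mathrm{d}B^k+\mathrm{d}\mu.
\end{equation}
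Let $\eta\in C^2(\R)$ have $\eta(0)=\eta'(0)=0$ and $\eta''$ bounded, and let $w$ be bounded and Lipschitz. Then almost surely, for all $t$,
\[\int\big(\eta(z_t)-\eta(z_0)\big)w=\int_0^t\!\!\int\Big(\tfrac12\eta''(z)\abs{h}^2w-V\cdot\nabla(\eta'(z)w)\Big)+\sum_k\int_0^t\!\!\int\eta'(z)wh_k\cdot\mathrm{d}B^k+e_t,\]
where $\abs{e_t}\leq\norm{\eta'}_\infty\norm{w}_\infty\norm{\mu}$, and $e=0$ if $\mu=0$.
\end{lem}

\begin{proof}
Suppose first that $w$ has compact support, and mark convolution in $x$ with a standard mollifier by $\ve$. For each $x$, the process $z^\ve(x)$ is a continuous semimartingale. Apply the scalar It\^o formula, multiply by $w(x)$, and integrate using the stochastic Fubini theorem. This gives the claim for $(z^\ve,V^\ve,h^\ve)$, with $e_t=\int_0^t\!\int\eta'(z^\ve)w\dd\mu^\ve$, which obeys the stated bound.

Almost surely, $z^\ve_t\to z_t$ in $L^2$ for every $t$, and $z^\ve$, $\nabla z^\ve$, $V^\ve$, $h^\ve$ converge in $L^2(\R^d\times[0,T])$. Since $\eta''$ is bounded and continuous, all terms other than $e_t$ converge, the stochastic integral uniformly in probability. Hence the bound on $e_t$ persists. A general $w$ is reached by a cutoff and dominated convergence.
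\end{proof}

\subsection{Uniqueness of stochastic kinetic solutions}\label{sec_unique}
Fix an even function $\zeta\in C_c^\infty((-1,1))$ that is nonincreasing on $[0,1)$, with $\zeta(0)=1$ and $\abs{\zeta'}\leq2$. For $n\in\N$ set
\[I_n=[\gamma e^{-n},\gamma e^n]\qquad\text{and}\qquad S_n(r)=\int_0^r\zeta\Big(\frac1n\log\frac s\gamma\Big)\dd s.\]
The function $S_n'$ is supported in $I_n$, takes values in $[0,1]$, and first increases and then decreases. By \eqref{coef} we have $1/r\leq c\Phi'/\Phi$, and therefore
\begin{equation}\label{cutoff}
\abs{S_n''}\leq\frac2{nr},\qquad\abs{S_n''\sigma}\leq\frac cn(\Phi^{1/2})',\qquad1-S_n'\leq\frac2n\Big|\log\frac r\gamma\Big|\leq\frac cn\abs{\Psi'}.
\end{equation}
Integrating the last bound gives, for $r_1,r_2\geq0$,
\begin{equation}\label{untruncate}
0\leq\abs{r_1-r_2}-\abs{S_n(r_1)-S_n(r_2)}\leq\frac cn\big(\Psi(r_1)+\Psi(r_2)\big).
\end{equation}
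We call $(\rho,q)$ a \emph{solution on $I_n$} if it satisfies Definition~\ref{def_sol} with \eqref{kinetic} required only for $\psi$ supported in $\R^d\times I_n$.

\begin{prop}\label{prop_compare}
Let Assumptions~\ref{as_noise} and~\ref{as_coef} hold. For every $L>0$ there is $c_L$ such that, for every $n$ and any two solutions $(\rho^1,q^1)$ and $(\rho^2,q^2)$ on $I_n$,
\[\P\Big[\sup_{t\in[0,T]}\norm{\rho^1_t-\rho^2_t}_1>\norm{S_n(\rho^1_0)-S_n(\rho^2_0)}_1+n^{-1/2},\ \ Z^1+Z^2\leq L\Big]\leq\frac{c_L}n.\]
\end{prop}

\begin{proof}
Write $S=S_n$ and $\Omega_L=\{Z^1+Z^2\leq L\}$. For a function $K$ on $[0,\infty)$ let $[K]=K(\rho^1)-K(\rho^2)$, and put $z=[S]$. Let $A$, $N$, $\Theta$, and $G$ vanish at $0$ and satisfy
\[A'=aS',\qquad N'=\nu'S',\qquad\Theta'=\sigma'S',\qquad G=\sigma S'.\]
The derivatives of $A$, $N$, $\Theta$, and $G\abs{G}$ are bounded by $c_nS'$. Since $[G]^2\leq2\big|[G\abs{G}]\big|$, it follows that
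\begin{equation}\label{lipschitz}
\abs{[A]}+\abs{[N]}+\abs{[\Theta]}+[G]^2\leq c_n\abs{z}.
\end{equation}
Take $\psi=\phi(x)S'(r)$ in \eqref{kinetic} and subtract the two equations. We find that $z$ satisfies \eqref{abstract} with
\[V=\nabla[A]-[N],\qquad h_k=-f_k\nabla[\Theta]-[G]\nabla f_k,\qquad\mu=\mu^1-\mu^2,\]
where $\int\phi\dd\mu^i=-\int\phi S''\dd q^i+\frac12\int_0^T\!\int\phi J(\sigma^2S'')(\rho^i)$. The process $z$ is bounded. By \eqref{psi} and the finiteness of $Z^i$, the processes $z$, $V$, and $h$ have the integrability required in Lemma~\ref{lem_ito}.

\textbf{The measure term.} By \eqref{coef} we have $\sigma^2/r\leq c\Phi'\leq c(1+\Phi)$. So \eqref{cutoff} and Lemma~\ref{lem_sobolev} give
\begin{equation}\label{measure}
\norm{\mu^i}\leq\frac cn\Big(Z^i+\int_0^T\!\!\int J\big(1+\Phi(\rho^i)\big)\Big),\qquad\text{and}\qquad\norm{\mu}\leq\frac{c_L}n\ \text{ on }\Omega_L.
\end{equation}
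We may now apply Lemma~\ref{lem_ito}, with
\[\eta_\delta(s)=\sqrt{s^2+\delta^2}-\delta\qquad\text{and}\qquad w(x)=\exp\big(-\lambda\sqrt{1+\abs{x}^2}\big),\qquad\delta,\lambda\in(0,1).\]
We have $\abs{\nabla w}+\abs{\Delta w}\leq c\lambda w$. The functions $\eta_\delta'(s)$ and $\abs{s}\eta_\delta''(s)$ are bounded by $1$ in absolute value, and as $\delta\to0$ they converge pointwise to $\sgn(s)$ and to $0$ respectively.

\textbf{The second-order term.} The terms containing $\eta_\delta''$ add up to $\int_0^t\!\int\eta_\delta''(z)wQ$, where
\[Q=\tfrac12\abs{h}^2-V\cdot\nabla z\qquad\text{and}\qquad\abs{h}^2=F\abs{\nabla[\Theta]}^2+J[G]^2.\]
Let $v_i=\nabla S(\rho^i)$, so that $\nabla z=v_1-v_2$. We use the identity
\begin{equation}\label{square}
(v_1-v_2)\cdot(b_1^2v_1-b_2^2v_2)=\abs{b_1v_1-b_2v_2}^2-(b_1-b_2)^2\,v_1\cdot v_2
\end{equation}
with $b_i=\sqrt{\Phi'(\rho^i)}$ and with $b_i=\sigma'(\rho^i)$. (Where $\rho^i\notin I_n$ we have $v_i=0$, and the value of $b_i$ is immaterial.) We drop the first of the two resulting squares, and the second cancels against $\frac F2\abs{\nabla[\Theta]}^2$. This leaves
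\[Q\leq\Big([\sqrt{\Phi'}]^2+\tfrac F2[\sigma']^2\Big)v_1\cdot v_2+[N]\cdot\nabla z+\tfrac12J[G]^2.\]
If $\rho^1,\rho^2\in I_n$, the first bracket is at most $c_n\abs{\rho^1-\rho^2}$. Between $\rho^1$ and $\rho^2$, the function $S'$ is at least the smaller of its two endpoint values. Hence $\abs{\rho^1-\rho^2}S'(\rho^1)S'(\rho^2)\leq\abs{z}$. Together with \eqref{lipschitz}, this gives
\[Q\leq c_n\abs{z}\Big(\abs{\nabla\rho^1}\abs{\nabla\rho^2}\mathbf 1_{\{\rho^1,\rho^2\in I_n\}}+\abs{\nabla z}+J\Big).\]
The expression in parentheses is integrable against $w\dd x\dd t$. By dominated convergence, $\int_0^T\!\int\eta_\delta''(z)wQ_+\to0$ as $\delta\to0$.

\textbf{The first-order terms.} Let $K$ be $A$ or $\Theta$. By \eqref{lipschitz}, the last term in
\[\nabla\big(\eta_\delta'(z)[K]\big)=\eta_\delta'(z)\nabla[K]+\eta_\delta''(z)[K]\nabla z\]
tends to zero in $L^2$. Therefore $\nabla(\sgn(z)[K])=\sgn(z)\nabla[K]$. Set $X_t=\int\abs{z_t}w$, which is finite and continuous in $t$. As $\delta\to0$, the drift term containing $\nabla w$ converges to
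\[-\int_0^t\!\!\int\sgn(z)V\cdot\nabla w=\int_0^t\!\!\int\sgn(z)\big([A]\Delta w+[N]\cdot\nabla w\big)\leq c_n\lambda\int_0^tX_s\dd s.\]
The stochastic integral converges uniformly in probability. After the same integration by parts, its limit is $M+\widetilde M$, where
\[M_t=\sum_k\int_0^t\!\!\int\sgn(z)[\Theta]f_k\nabla w\cdot\mathrm{d}B^k,\qquad\widetilde M_t=-\sum_k\int_0^t\!\!\int\sgn(z)w[G-\Theta]\nabla f_k\cdot\mathrm{d}B^k.\]
Minkowski's inequality and \eqref{lipschitz} give $\mathrm{d}\langle M\rangle\leq c_n\lambda^2X^2\dd t$. Since $(G-\Theta)'=S''\sigma$, the Cauchy--Schwarz inequality, \eqref{cutoff}, and Lemma~\ref{lem_sobolev} give
\begin{equation}\label{bracket}
\langle\widetilde M\rangle_T\leq\frac c{n^2}\norm{J}_1\int_0^T\big\|[\Phi^{1/2}]\big\|_2^2\leq\frac{c_L}{n^2}\quad\text{on }\Omega_L.
\end{equation}

\textbf{Conclusion.} We have shown that almost surely, for all $t\in[0,T]$,
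\begin{equation}\label{kato}
X_t\leq X_0+c_n\lambda\int_0^tX_s\dd s+M_t+\widetilde M_t+\norm{\mu}.
\end{equation}
The event to be estimated lies in $\{\norm{z_0}_1<\infty\}$, and we work on this $\F_0$-measurable set. Let $\ve=\frac12n^{-1/2}$. It suffices to treat $n$ so large, depending on $L$, that on $\Omega_L$ we have
\[\norm{\mu}\leq\ve/4\qquad\text{and}\qquad\sup_t\big(\norm{\rho^1_t-\rho^2_t}_1-\norm{z_t}_1\big)\leq\ve.\]
This is possible by \eqref{measure} and \eqref{untruncate}. Define
\[E_\lambda=\Omega_L\cap\big\{\sup\nolimits_tX_t>\norm{z_0}_1+\ve\big\},\qquad\tau=T\wedge\inf\{t:X_t\geq\norm{z_0}_1+\ve\}.\]
Up to time $\tau$ the process $X$ is bounded independently of $\lambda$. Hence $c_n\lambda\int_0^\tau X+M_\tau\to0$ in probability as $\lambda\to0$. On $E_\lambda$ we have $X_\tau\geq X_0+\ve$. So \eqref{kato}, \eqref{bracket}, and Doob's inequality give
\[\limsup_{\lambda\to0}\P[E_\lambda]\leq\sup_\lambda\P\Big[\sup_t\abs{\widetilde M_t}\geq\frac\ve2,\ \langle\widetilde M\rangle_T\leq\frac{c_L}{n^2}\Big]\leq\frac{4c_L}{n^2\ve^2}=\frac{16c_L}n.\]
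As $\lambda\downarrow0$, the events $E_\lambda$ increase to $\Omega_L\cap\{\sup_t\norm{z_t}_1>\norm{z_0}_1+\ve\}$, which contains the event in the statement.
\end{proof}

\begin{thm}\label{thm_unique}
Under Assumptions~\ref{as_noise} and~\ref{as_coef}, any two stochastic kinetic solutions satisfy \eqref{contraction} almost surely. In particular, two solutions with the same datum are indistinguishable.
\end{thm}

\begin{proof}
Both are solutions on every $I_n$, and $\abs{S_n(\rho^1_0)-S_n(\rho^2_0)}\leq\abs{\rho^1_0-\rho^2_0}$. Let $n\to\infty$ and then $L\to\infty$ in Proposition~\ref{prop_compare}.
\end{proof}

\subsection{Existence of stochastic kinetic solutions}\label{sec_exist}
We use the following special case of \cite{KR81}; see \cite[Theorems~4.2.4 and~4.2.5]{LR15}. The coercivity condition required there follows from \eqref{monotone} by taking $v=0$.

\begin{thm}\label{thm_KR}
Let $\sV\subset\sH\subset\sV^*$ be a Gelfand triple of separable Hilbert spaces, let $W$ be a sequence of independent real $\F_t$-Brownian motions, and let $u_0\in L^2(\Omega,\F_0;\sH)$.
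\begin{enumerate}[\upshape(a)]
\item Let $u$, $y$, $h$ be progressively measurable and square integrable on $\Omega\times[0,T]$, with values in $\sV$, $\sV^*$, $\ell^2(\sH)$, and let $u=u_0+\int y\dd t+\int h\dd W$. Then $u\in L^2(\Omega;C([0,T];\sH))$ and
\[\E\norm{u_t}_\sH^2=\E\norm{u_0}_\sH^2+\E\int_0^t\big(2\langle y,u\rangle+\norm{h}^2_{\ell^2(\sH)}\big).\]
\item Let $\cA\colon\sV\to\sV^*$ and $\cB\colon\sV\to\ell^2(\sH)$ be Lipschitz, and suppose that for some $\alpha,C>0$,
\begin{equation}\label{monotone}
2\langle\cA u-\cA v,u-v\rangle+\norm{\cB u-\cB v}^2_{\ell^2(\sH)}\leq C\norm{u-v}_\sH^2-\alpha\norm{u-v}_\sV^2.
\end{equation}
Then there is a process $u$ as in \textup{(a)} with $y=\cA u$ and $h=\cB u$.
\end{enumerate}
\end{thm}

Let $\rho_0\geq0$ be $\F_0$-measurable with $\E[\cH(\rho_0)]<\infty$. For $j\in\N$, multiply $\sigma$ by a smooth function with values in $[0,1]$ that equals $1$ on $I_j$ and is supported in $I_{j+1}$. Call the product $\sigma_j$, and let
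\[\rho_0^j=(\rho_0\vee\gamma e^{-j})\wedge\gamma e^j.\]
Then $\cH(\rho^j_0)\leq\cH(\rho_0)$, and $\rho_0^j-\gamma\in L^2(\Omega;L^2)$ by \eqref{psi}.

\begin{prop}\label{prop_approx}
Equation \eqref{ito_form}, with $\sigma_j$ in place of $\sigma$ and with datum $\rho^j_0$, has a distributional solution $\rho^j$ with values in $I_{j+1}$ such that
\[\rho^j-\gamma\in L^2(\Omega;C([0,T];L^2))\cap L^2(\Omega\times[0,T];H^1).\]
With $q^j=\delta_{\rho^j}\Phi'(\rho^j)\abs{\nabla\rho^j}^2$, the pair $(\rho^j,q^j)$ is a solution on $I_j$. If $S\in C^2$ and $S(\gamma)=S'(\gamma)=0$, then
\begin{equation}\label{balance}
\int S(\rho^j_t)+\int_0^t\!\!\int(S''\Phi')(\rho^j)\abs{\nabla\rho^j}^2=\int S(\rho^j_0)+\frac12\int_0^t\!\!\int J(S''\sigma_j^2)(\rho^j)+M^S_t,
\end{equation}
where $M^S$ is a continuous local martingale with
\[\mathrm{d}\langle M^S\rangle\leq\norm{J}_1\norm{R(\rho^j)}_2^2\dd t\qquad\text{for}\qquad R(r)=\int_\gamma^rS''\sigma_j.\]
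\end{prop}

\begin{proof}
We drop the index from $\rho^j$ and $\sigma_j$. Extend $\sigma$ by zero, and replace $\Phi$ and $\nu$ outside $I_{j+1}$ by their affine $C^1$ extensions to $\R$. The coefficients are now Lipschitz, and $\Phi'\geq\alpha$ for some $\alpha>0$.

\textbf{Monotonicity.} Take $\sV=L^2$ and $\sH=H^{-1}$, so that $\sV^*=H^{-2}$ and $\langle y,u\rangle=\int u\,(1-\Delta)^{-1}y$. For $A'=a$, set
\[\cA u=\Delta A(\gamma+u)-\nabla\cdot\nu(\gamma+u),\qquad\cB_ku=-\nabla\big(f_k\sigma(\gamma+u)\big).\]
These maps are Lipschitz, and $\cB0\in\ell^2(\sH)$ because $J\in L^1$. For $u,v\in L^2$, let $z=u-v$ and $[K]=K(\gamma+u)-K(\gamma+v)$. Then
\[\norm{\cB u-\cB v}^2_{\ell^2(\sH)}\leq\sum_k\norm{f_k[\sigma]}_2^2=F\norm{[\sigma]}_2^2.\]
The Cauchy--Schwarz inequality gives $[\sigma]^2\leq z\int_{\gamma+v}^{\gamma+u}(\sigma')^2$, and so $2z[A]\geq2\alpha z^2+F[\sigma]^2$. Since $(1-\Delta)^{-1}\Delta=(1-\Delta)^{-1}-1$, we obtain
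\begin{equation}\label{mono2}
2\langle\cA u-\cA v,z\rangle+F\norm{[\sigma]}_2^2\leq-2\alpha\norm{z}_2^2+c_j\norm{z}_2\norm{z}_{H^{-1}}.
\end{equation}
This implies \eqref{monotone}. Theorem~\ref{thm_KR}(b) provides a solution $\rho=\gamma+u$.

\textbf{Regularity.} For $y\in\R^d$, the translate $\rho(\cdot+y)$ solves the same equation with $f_k(\cdot+y)$ in place of $f_k$. Let $z=\rho(\cdot+y)-\rho$. We have $\norm{z_0}_{H^{-1}}\leq\abs{y}\norm{u_0}_2$ and $\sum_k\norm{f_k(\cdot+y)-f_k}_2^2\leq\abs{y}^2\norm{J}_1$. The noise coefficient of $z$ therefore has norm at most $\sqrt F\norm{[\sigma]}_2+c_j\abs{y}$ in $\ell^2(\sH)$. Theorem~\ref{thm_KR}(a), \eqref{mono2}, and Young's inequality give
\[\E\norm{z_t}_{H^{-1}}^2+\alpha\,\E\int_0^t\norm{z}_2^2\leq c_j\abs{y}^2\big(1+\E\norm{u_0}_2^2\big)+c_j\E\int_0^t\norm{z}_{H^{-1}}^2.\]
By Gronwall's lemma, $\E\int_0^T\norm{z}_2^2=O(\abs{y}^2)$. Hence $u\in L^2(\Omega\times[0,T];H^1)$. Theorem~\ref{thm_KR}(a) for the triple $H^1\subset L^2\subset H^{-1}$ gives the continuity in $L^2$.

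\textbf{The balance law.} Lemma~\ref{lem_ito} applies to $u$ with
\[V=a(\rho)\nabla\rho-\nu(\rho)+\nu(\gamma),\qquad h_k=-\nabla(f_k\sigma(\rho)),\qquad\mu=0.\]
Here $\abs{h}^2=F\sigma'(\rho)^2\abs{\nabla\rho}^2+J\sigma^2(\rho)$, so the terms containing $F\abs{\nabla\rho}^2$ cancel. Take $w=1$ and $\eta=S(\gamma+\cdot)$, with $S''$ bounded. The term containing $\nu$ is the integral of the divergence of a $W^{1,1}$ field, and it vanishes. For $\Theta(r)=\int_\gamma^rS'\sigma'$ we have
\[S'(\rho)\nabla(f_k\sigma(\rho))=\nabla(f_k\Theta(\rho))+R(\rho)\nabla f_k,\]
and $f_k\Theta(\rho)\in W^{1,1}$. This proves \eqref{balance} with $M^S=-\sum_k\int\!\!\int R(\rho)\nabla f_k\cdot\mathrm{d}B^k$.

Now choose $S$ convex and vanishing exactly on $I_{j+1}$. Then $S''\sigma=0$, and the right side of \eqref{balance} is zero. Thus $\rho$ takes values in $I_{j+1}$. The modification of $\Phi$ and $\nu$ and the bound on $S''$ therefore play no role.

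Finally, take $w\in C_c^\infty(\R^d)$ and $S'\in C_c^\infty((0,\infty))$. Apply Lemma~\ref{lem_ito} to $S$ minus its tangent at $\gamma$, and use the equation itself for the tangent. This gives \eqref{kinetic}, with coefficient $\sigma_j$, for $\psi=wS'$. The general case follows by density. On $I_j$ we have $\sigma_j=\sigma$, so $(\rho^j,q^j)$ is a solution on $I_j$.
\end{proof}

Write $\E_0=\E[\,\cdot\,|\,\F_0]$ and $\kappa=\max\{1,\frac2d,\frac{2\theta\beta}{1-\beta}\}$. Let $Z^j$ be the quantity in Definition~\ref{def_sol}(ii) for $(\rho^j,q^j)$.

\begin{prop}\label{prop_entropy}
For $p\geq1$ and $0\leq g\in(L^1\cap L^\infty)(\R^d)$, uniformly in $j$,
\[\E_0\big[(Z^j)^p\big]\leq c_p\big(1+\cH(\rho_0)\big)^{p\kappa}\qquad\text{and}\qquad\E_0\int_0^T\!\!\int g\Phi(\rho^j)\leq c_g\big(1+\cH(\rho_0)\big)^{\kappa+2\theta}.\]
\end{prop}

\begin{proof}
A star denotes the supremum of the absolute value over $[0,T]$. The two absorptions below are justified by stopping.

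\textbf{The excess mass.} Fix a convex $U\in C^2$ that vanishes on $[0,\gamma]$ and has $0\neq U''\in C_c((\gamma,2\gamma))$. Let $Y_t=\int U(\rho^j_t)$. Then
\[\abs{\{\rho^j_t>2\gamma\}}+\int(\rho_t^j-2\gamma)_+\leq cY_t\qquad\text{and}\qquad Y_0\leq c\cH(\rho_0).\]
For $S=U$ in \eqref{balance}, the function $U''\sigma_j^2$ is bounded and $R^2\leq c(U')^2\leq cU$. Hence $Y_*\leq Y_0+c+M^U_*$ and $\langle M^U\rangle_T\leq cY_*$. The Burkholder--Davis--Gundy and Young inequalities give
\begin{equation}\label{mass}
\E_0[Y_*^p]\leq c_p(1+Y_0)^p\leq c_p\big(1+\cH(\rho_0)\big)^p.
\end{equation}

\textbf{The entropy.} For $S=\Psi$, the dissipation in \eqref{balance} equals $4\int_0^t\cD(\rho^j)$. By \eqref{coef},
\[\int r^{-1}\dd q^j\leq c\int_0^T\cD(\rho^j),\qquad\Psi''\sigma_j^2\leq c(1+\Phi^\beta),\qquad\abs{R}\leq c\abs{\Phi^{1/2}-\Phi^{1/2}(\gamma)}.\]
H\"older's inequality, Lemma~\ref{lem_sobolev}, and Young's inequality give
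\[\int J(\Psi''\sigma_j^2)(\rho^j)\leq c+c\big(Y^{2\theta}\cD(\rho^j)\big)^\beta\leq\cD(\rho^j)+c(1+Y_*^\kappa).\]
Using Lemma~\ref{lem_sobolev} once more for the martingale, we obtain
\[Z^j\leq c\big(1+\cH(\rho_0)+Y_*^\kappa+M^\Psi_*\big)\qquad\text{and}\qquad\langle M^\Psi\rangle_T\leq c(1+Y_*^\kappa)Z^j.\]
The first claim follows from \eqref{mass} and the Burkholder--Davis--Gundy and Young inequalities. The second follows from $\int_0^T\!\int g\Phi(\rho^j)\leq c_g(1+Y_*^{2\theta}Z^j)$ and the Cauchy--Schwarz inequality.
\end{proof}

\begin{thm}\label{thm_exist}
Under Assumptions~\ref{as_noise} and~\ref{as_coef}, for every nonnegative $\F_0$-measurable $\rho_0$ with $\E[\cH(\rho_0)]<\infty$ there is a stochastic kinetic solution with datum $\rho_0$. It satisfies the estimates of Proposition~\ref{prop_entropy}.
\end{thm}

\begin{proof}
By Proposition~\ref{prop_entropy}, the sequence $Z^j$ is bounded in probability.

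\textbf{Convergence of the solutions.} For $j,l\geq n$, both $\rho^j$ and $\rho^l$ are solutions on $I_n$, and $S_n(\rho_0^j)=S_n(\rho_0^l)$. Proposition~\ref{prop_compare} gives
\[\P\Big[\sup_t\norm{\rho^j_t-\rho^l_t}_1>n^{-1/2}\Big]\leq\frac{c_L}n+2\sup_i\P[Z^i>L/2].\]
Thus $\rho^j$ converges in probability in $C([0,T];L^1_\loc)$. The limit $\rho$ is nonnegative, continuous, and adapted, and it starts from $\rho_0$.

\textbf{Convergence of the measures.} Let $\psi\in C_c^\infty(\R^d\times(0,\infty))$. Integration by parts turns the last three terms of \eqref{kinetic} into
\[\int_0^t\!\!\iint\chi\,(a\Delta_x\psi+\nu'\cdot\nabla_x\psi)+\sum_k\int_0^t\Big(\iint\chi\,\sigma'\nabla_x(f_k\psi)-\int(\sigma\psi)(x,\rho)\nabla f_k\Big)\cdot\mathrm{d}B^k.\]
No gradient of the solution remains, and each integrand is a Lipschitz function of $\rho\in L^1_\loc$, with values in $\ell^2$ in the case of the noise. For large $j$, the pair $(\rho^j,q^j)$ satisfies \eqref{kinetic} with this $\psi$. Every term not involving $q^j$ converges, uniformly in $t$ and in probability, to the corresponding term for $\rho$. Therefore $\int_0^t\!\iint\partial_r\psi\dd q^j$ converges in the same sense.

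Given $\phi\in C_c^\infty(\R^d\times(0,\infty))$, take $\psi=S_n'(r)\int_0^r\phi(x,s)\dd s$. By \eqref{cutoff} we have $\abs{\partial_r\psi-\phi}\leq c_\phi/(nr)$, and so
\[\sup_t\Big|\int_0^t\!\!\iint(\partial_r\psi-\phi)\dd q^j\Big|\leq\frac{c_\phi}nZ^j.\]
Hence $\int_0^\cdot\!\iint\phi\dd q^j$ is Cauchy in probability in $C([0,T])$.

Fix a countable family of such $\phi$ that is dense in $C_c(\R^d\times(0,\infty))$ and contains, for each compact set, a nonnegative function equal to $1$ on that set. Pass to a subsequence along which these processes and $\rho^j$ converge almost surely. Then $q^j$ almost surely converges vaguely on $\R^d\times(0,\infty)\times[0,T]$ to a nonnegative measure $q$, which we extend by zero to $r\leq0$. The limiting processes are continuous in $t$, so $\int_0^t\!\iint\phi\dd q^j\to\int_0^t\!\iint\phi\dd q$ uniformly in $t$ for every $\phi\in C_c(\R^d\times(0,\infty))$. In particular these limits are predictable, and \eqref{kinetic} holds for $(\rho,q)$.

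\textbf{The remaining properties.} By Fatou's lemma, $\liminf_jZ^j<\infty$ almost surely. Fix such an $\omega$ and a subsequence that attains the lower limit. By Lemma~\ref{lem_sobolev}, the functions $\Phi^{1/2}(\rho^j)-\Phi^{1/2}(\gamma)$ are bounded in $L^2(0,T;H^1)$, so they converge weakly there to $\Phi^{1/2}(\rho)-\Phi^{1/2}(\gamma)$. Lower semicontinuity gives $Z\leq\liminf_jZ^j$. This proves (ii), and with it (i) and (iv). It also shows that $q$ is locally finite up to $r=0$, so that $q$ is a kinetic measure by dominated convergence.

For $0\leq\phi\in C_c(\R^d\times(0,\infty)\times[0,T])$ and $b=2(\phi\Phi/\Phi')^{1/2}$, we have
\[\int\phi\dd q^j=\int_0^T\!\!\int\big|b(x,\rho^j,t)\nabla\Phi^{1/2}(\rho^j)\big|^2.\]
The first factor converges boundedly in measure and the second converges weakly. The product therefore converges weakly in $L^2$, and lower semicontinuity of the norm proves (iii). The estimates of Proposition~\ref{prop_entropy} pass to the limit by Fatou's lemma.
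\end{proof}

\section{The moments of the fluxes}\label{sec_moment}

The following proposition completes the proof of Theorem~\ref{thm_main}.

\begin{prop}\label{prop_moment}
The solution of Theorem~\ref{thm_exist} satisfies \eqref{flux} conditionally on $\F_0$. It satisfies \eqref{flux} itself if $\E[\cH(\rho_0)^p]<\infty$, where $p=1$ for $d\geq3$, where $p>1$ is arbitrary for $d=2$, and where $p=2+\max\{2,\frac{2\beta}{1-\beta}\}$ for $d=1$.
\end{prop}

\begin{proof}
Combine $\sigma^2+\abs{\nu}\leq c\Phi$ with the second estimate of Proposition~\ref{prop_entropy}. Take $\theta=0$ for $d\geq3$, take $\theta>0$ small for $d=2$, and take $\theta=1$ for $d=1$.
\end{proof}

In one dimension a first moment is not enough, even for coefficients that satisfy all the assumptions of \cite{FG26}.

\begin{prop}\label{prop_counter}
Let $d=T=1$, $\Phi(r)=r^2$, $\sigma(r)=r$, and $\nu=0$, and let $\xi$ satisfy Assumption~\ref{as_noise}. Let $\Lambda$ be an $\F_0$-measurable positive integer with $\E[\Lambda\log\Lambda]<\infty$ and $\E[\Lambda^{4/3}]=\infty$. Then $\rho_0=\gamma+\Lambda\mathbf 1_{[-1,1]}$ has $\E[\cH(\rho_0)]<\infty$, but the solution does not satisfy \eqref{flux}.
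\end{prop}

\begin{proof}
We have $\cH(\rho_0)\leq c(1+\Lambda\log\Lambda)$. Condition on the value of $\Lambda$, and set
\[\bar\rho_t=\E\rho_t\qquad\text{and}\qquad W(x,t)=\E\int_0^t\big(\rho^2+\tfrac F2\rho\big)(x,s)\dd s.\]
Take expectations in \eqref{kinetic} with $\psi=\phi(x)S_n'(r)$ and let $n\to\infty$, using \eqref{measure} and Proposition~\ref{prop_entropy}. This gives $\partial_x^2W(\cdot,t)=\bar\rho_t-\rho_0$. So $W$ is continuous in $x$, and for $\ell>0$,
\begin{equation}\label{second}
W(x+\ell,t)+W(x-\ell,t)-2W(x,t)=\int(\ell-\abs{y-x})_+(\bar\rho_t-\rho_0)(y)\dd y.
\end{equation}
Let $\ell_0=\ve\Lambda^{1/3}$ with $\ve\in(0,1)$, and suppose that $W(x,1)\leq\Lambda\ell_0/2$ for some $\abs{x}\leq1$. Since $Y_0\leq c\Lambda$, estimate \eqref{mass} and Fatou's lemma give $\int(\bar\rho_1-2\gamma)_+\leq c\Lambda$. Then \eqref{second} shows that $W(\cdot,1)\leq c\Lambda\ell_0$ on $[x-\ell_0,x+\ell_0]$. By Jensen's inequality, $\int_0^1\bar\rho_t\dd t\leq c(\Lambda\ell_0)^{1/2}$ on that interval.

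Now integrate \eqref{second} over $t\in[0,1]$ with $\ell=\ell_0$. Since $W$ is nonnegative and nondecreasing in $t$,
\[\Lambda\ell_0\geq2W(x,1)\geq2\Lambda(\ell_0-2)-c\ell_0^2(\Lambda\ell_0)^{1/2}=\Lambda\ell_0\big(2-4\ell_0^{-1}-c\ve^{3/2}\big).\]
This is impossible if $\ve$ is fixed small enough and $\Lambda$ is large. Hence $W(\cdot,1)\geq\ve\Lambda^{4/3}/2$ on $[-1,1]$ for all large $\Lambda$. Since $\rho^2+\frac F2\rho\leq c(1+\sigma^2(\rho))$, averaging over $\Lambda$ shows that \eqref{flux} fails.
\end{proof}

\end{document}
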